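\documentclass[prl,onecolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Anomalous diamagnetism of the sliding Griffiths phase in a randomly layered superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random stack of superfluid layers has a sliding Griffiths regime, in which the stiffness across the layers vanishes. We go beyond linear response and find the free energy of such a stack in a weak uniform magnetic field, or equivalently under slow rotation. For the randomly layered XY model with sufficiently strong superfluid layers, we prove that a flux $b$ per plaquette parallel to the layers costs $b^{\gamma+o(1)}$ per site. Here $\gamma=\max\{1,2(1+z)/(3+z)\}$ and $z$ is the Griffiths exponent. In the sliding regime, $z>1$, the response therefore lies strictly between those of a superfluid and a normal fluid, and vortices parallel to the layers have no line tension. A perpendicular field gives the exponent $1$ for every $z$. The proof uses a quantitative diamagnetic inequality that holds on any graph and at any temperature.
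\end{abstract}

\maketitle

Rotation and magnetic fields are among the most basic probes of superfluidity. A weak field enters an ordinary superfluid as vortex lines, so that a flux $b$ per plaquette costs a free energy of order $b\ln(1/b)$ per site. This remains true for Josephson vortices in a regular stack of layers~\cite{Clem}. A normal fluid pays only $b^2$. Which law, if either, governs a system that is superfluid along its layers but has no stiffness across them?

Such a system was proposed by Pekker, Refael and Demler~\cite{PRD} and by Mohan {\it et al.}~\cite{Mohan}, as a disordered counterpart of the sliding phase of Ref.~\cite{OLT}. They argued, by a functional renormalization group and by optimal fluctuation theory respectively, that rare thick normal regions generate effective interlayer couplings with a distribution $P(J)\sim J^{1/z-1}$. (The exponent $\nu_J$ of Ref.~\cite{PRD} is $1/z$.) The c-axis stiffness $\rho_c$ then vanishes for $z>1$. Classical and quantum Monte Carlo simulations support this picture~\cite{HV,Laflorencie}, while rigorous work on disordered XY models has addressed disorder without planar correlations~\cite{DG}. The studies of the random stack concern twisted boundaries, critical currents, and a field conjugate to the order parameter. To our knowledge its response to an orbital field has not been determined.

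Here we obtain the exponent of that response exactly, in the microscopic model of Ref.~\cite{Mohan}. Thermal vortices are included, and we assume neither a renormalization group flow nor a power-law distribution of couplings. Table~\ref{tab} summarizes the outcome. The exponent $\gamma$ leaves its superfluid value at $z=1$, and approaches the normal value $2$ as $z\to\infty$. The sliding transition is thus visible in the bulk free energy.

\begin{table}[h]
\begin{tabular}{l|cccc}
regime & $z$ & $\rho_c$ & parallel field & perpendicular field\\
\hline
sliding Griffiths & $z>1$ & zero & $b^{2(1+z)/(3+z)}$ & $b$\\
Griffiths superfluid & $z<1$ & finite & $b$ & $b$\\
\hline
\end{tabular}
\caption{Free energy cost of a weak field, up to factors $b^{o(1)}$. The column for $\rho_c$ is the prediction of Refs.~\cite{PRD,Mohan}. The last two columns are proved here.}
\label{tab}
\end{table}

A rough estimate shows where the exponent comes from. Cut the stack at its thickest normal regions, one in every $\ell$ layers. Each transmits a coupling of order $\ell^{-z}$, so giving up coherence across them costs $\ell^{-1-z}$ per site. The slabs between the cuts can then stay free of vortices, at a kinetic cost $b^2\ell^2$ per site. The sum is smallest at $\ell\sim b^{-2/(3+z)}$, and it undercuts a vortex lattice precisely when $z>1$. We prove below that this cost is attained at finite temperature, and that no other arrangement of vortices improves its exponent.

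\medskip
{\it Model ---\/} Each site $x=(x_1,x_2,x_3)$ of a cube of side $L$ carries a spin $S_x=e^{i\theta_x}$, and $x_3$ labels the layers. With the temperature absorbed into the couplings,
\begin{equation}
Z(A)=\int\prod_x d\theta_x\,\exp\sum_{e=xy}J_e\cos(\theta_x-\theta_y-A_{xy}),
\qquad F(A)=\ln\frac{Z(0)}{Z(A)},
\end{equation}
where $A_{yx}=-A_{xy}$. Vertical bonds have strength $J>0$. Independently for each layer, the in-plane bonds are all weak, $K_w\ge0$, with probability $q\in(0,1)$, and otherwise all strong, $K>K_w$.

A parallel field is $A_{x,x+\hat e_1}=bx_3$ and a perpendicular field is $A_{x,x+\hat e_1}=bx_2$, with $A=0$ on the other bonds. We denote the corresponding limits of $F/L^3$ by $f_\parallel(b)$ and $f_\perp(b)$. Since $\ln Z$ is additive over boxes up to surface terms, these limits exist almost surely, are nonrandom, and do not depend on boundary conditions.

Write $G^A(x,y)=\av{S_x\bar S_y}_A$ and $G=G^0$. We assume that the clean weak material is normal, meaning that its infinite-volume correlation $G_w(y)$, taken with free boundaries, decays exponentially. Its c-axis correlation length $\xi$ and the Griffiths exponent are
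\begin{equation}
\frac1\xi=-\lim_{j\to\infty}\frac{\ln G_w(j\hat e_3)}{j},\qquad z=\frac{1}{\xi\ln(1/q)} .
\end{equation}
A run of $n$ weak layers has probability $q^n$ and transmits a coupling of order $e^{-n/\xi}$, so this is the $z$ of the introduction. It takes every positive value as $q$ varies.

\begin{theorem}
For every $J$ and $q$ there is a finite $K_0$ such that, for all $K\ge K_0$ and every normal weak material,
\begin{equation}
\lim_{b\downarrow0}\frac{\ln f_\parallel(b)}{\ln b}=\max\Big\{1,\frac{2(1+z)}{3+z}\Big\},
\qquad
\lim_{b\downarrow0}\frac{\ln f_\perp(b)}{\ln b}=1 .
\end{equation}
\end{theorem}

We use four published results about ferromagnetic XY models at $A=0$.
\begin{enumerate}
\item[(i)] Averages $\av{\cos\sum_x n_x\theta_x}$ with integer $n_x$ are nonnegative and increase with every coupling, hence also when sites are merged. Moreover $G(x,y)\ge G(x,v)G(v,y)$~\cite{Ginibre}.
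\item[(ii)] If a reflection is a symmetry of the system and $x,y$ lie on the same side of it, then reflecting $y$ does not increase $G(x,y)$~\cite{MMS}.
\item[(iii)] Take a set of bonds of strength $J_0$, each bisected by a reflection symmetry of a periodic system. Then $\av{|\sum_e\epsilon_e(S_x-S_y)|^2}\le(2/J_0)\sum_e\epsilon_e^2$ for real $\epsilon_e$ on that set. This is Gaussian domination~\cite{FSS}.
\item[(iv)] On $\mathbb Z^2$ at large coupling, $G(0,y)\ge c(1+|y|)^{-\eta}$, and $\eta\to0$ as the coupling grows~\cite{FS}.
\end{enumerate}
Constants $c,C>0$ never depend on $b$, $L$ or the realization of the disorder.

\medskip
{\it Correlation inequalities ---\/} In this section the graph is any finite connected one, with $J_e\ge0$. Define the {\it deficit} of a bond $e=xy$ by
\begin{equation}
d_e=G(x,y)-\mathrm{Re}\big[e^{-iA_{xy}}G^A(x,y)\big]=\partial F/\partial J_e .
\end{equation}

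We first recall the random walk expansion of Brydges, Fr\"ohlich and Spencer~\cite{BFS}. Allow the spins to have lengths $|S_x|^2=\tau_x\le1$, which amounts to lowering the couplings to $J_{xy}\sqrt{\tau_x\tau_y}$. Green's theorem on the disk $|S_x|^2\le\tau_x$ gives, for a polynomial $O$ in the spins and their conjugates,
\begin{equation}
\av{S_xO}_\tau=\int_0^{\tau_x}d\tau_x'\,\frac{Z_{\tau'}}{Z_\tau}
\Big\langle\frac{\partial O}{\partial\bar S_x}+\frac12\sum_yJ_{xy}e^{iA_{xy}}S_yO\Big\rangle_{\tau'} .
\label{walk}
\end{equation}
Iteration moves the factor $S_x$ along a walk $p$ until it is absorbed by $O$ or reaches a site pinned to $\theta=0$. The series converges because $k$ visits to a site give a factor $1/k!$. Each walk carries the phase $e^{i\sum_pA}$ and the positive weight
\[
w_A(p)=\int d\nu_p(\tau)\,Z_\tau(A)/Z(A),
\]
where the positive measure $\nu_p$ does not depend on $A$.

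As a first use, set $A=0$ and pin a site $o$, which is allowed by rotation invariance. By (i), $\av{S_y}_\tau\le G(o,y)$. Comparing the expansions for $O=S_y$ and $O=1$ then gives a known inequality (see also Ref.~\cite{Dunlop}):
\begin{equation}
\av{\cos(\theta_x+\theta_y-2\theta_o)}_0\le G(o,x)\,G(o,y).
\label{pair}
\end{equation}

\begin{lemma}\label{ineq}
(a) $|G^A|\le G$ and $d_e\ge0$. Thus $F\ge0$, and $F$ increases when couplings are raised or sites are merged.

(b) $F(A+A')\le2F(A)+2F(A')$, and $F(A)\le\sum_eJ_e(1-\cos A_e)$.

(c) If a closed loop $\Gamma$ passes through $o$ and encloses the flux $\Phi=\sum_\Gamma A$, then
\begin{equation}
|1-e^{i\Phi}|\le\sum_{e=xy\in\Gamma}\left[\frac{2d_e}{G(o,x)\,G(o,y)}\right]^{1/2}.
\label{loop}
\end{equation}
\end{lemma}

Part (a) goes back to Messager, Miracle-Sol\'e and Pfister~\cite{MMP}; see also Ref.~\cite{vEL}. The first half of (b) is the XY form of an inequality of Regev and Stephens-Davidowitz~\cite{RSD}, which Ref.~\cite{AHPS} applied to spin models. Part (c), which we have not seen elsewhere, turns zero-field order into a lower bound on the cost of flux.

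{\it Proof.} Following Ginibre, take independent copies $\theta$ and $\theta'$ in the fields $A$ and $A'$, and write $\theta=\alpha+\beta$, $\theta'=\alpha-\beta$. Uniform $\alpha,\beta$ give uniform $\theta,\theta'$. With $\alpha_e=\alpha_x-\alpha_y$, the joint weight is
\begin{equation}
\exp\sum_e2J_e\cos\Big(\alpha_e-\frac{A_e+A'_e}{2}\Big)\cos\Big(\beta_e-\frac{A_e-A'_e}{2}\Big).
\label{dup}
\end{equation}
Expand the exponential. Each term is a positive constant times a product of cosines of $\alpha$ and the corresponding product for $\beta$. The Cauchy--Schwarz inequality over the terms gives
\begin{equation}
[Z(A)Z(A')]^2\le Z(A+A')\,Z(A-A')\,Z(0)^2 .
\label{par}
\end{equation}

Now set $A'=0$. The same expansion shows that $(U,V)=\av{U(\alpha)\bar V(\beta)}$ is a positive semidefinite Hermitian form. For $V=\sin(\alpha_e-A_e/2)$ we have $(V,V)=d_e/2$, so $d_e\ge0$. Applied to an added bond with zero coupling and arbitrary phase, this gives $|G^A|\le G$. Since $F$ vanishes at zero couplings, (a) follows. The first half of (b) then follows from Eq.~(\ref{par}). The second half is Jensen's inequality, because $\av{\sin\theta_e}_0=0$.

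For (c), take $U=e^{i(\alpha_x+\alpha_y-2\alpha_o)}$, so that $(U,U)$ is the left side of Eq.~(\ref{pair}). Returning to the variables $\theta,\theta'$, we find
\[
2i\,(U,V)=e^{-iA_{xy}/2}\,G^A(x,o)\,G(o,y)-e^{iA_{xy}/2}\,G(o,x)\,G^A(y,o).
\]
Put $u_x=G^A(x,o)/G(o,x)$. Then $|(U,V)|^2\le(U,U)(V,V)$ and Eq.~(\ref{pair}) give
\begin{equation}
d_e\ge\tfrac12\,G(o,x)\,G(o,y)\,\big|u_x-e^{iA_{xy}}u_y\big|^2 .
\end{equation}
The differences $u_x-e^{iA_{xy}}u_y$, each multiplied by the phase accumulated from $o$ to $x$, telescope around $\Gamma$ to $u_o(1-e^{i\Phi})$. Since $u_o=1$, this proves Eq.~(\ref{loop}). $\square$

\medskip
{\it Cost of a normal barrier ---\/} The upper bound requires that a winding phase difference across $n$ weak layers be cheap, with the exact decay rate $1/\xi$.

\begin{lemma}\label{barrier}
Place $n$ weak layers, of size $L\times L$ and with free sides, between two pinned layers. Let the bonds to the upper pinned layer carry the phases $\chi=\chi_0+\varphi x_1$, and let $A=0$ elsewhere. For every $\mu<1/\xi$,
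\begin{equation}
F\le C_\mu L^2(\varphi^2+e^{-\mu n}).
\end{equation}
\end{lemma}

{\it Proof.} Let $D$ be the largest deficit of any bond, maximized also over all ways of lowering the couplings. By Lemma~\ref{ineq}(a), shortening the spins at $k$ sites lowers $F$ by an amount between $0$ and $CkD$. A walk that visits $k$ sites therefore satisfies
\begin{equation}
w_0(p)\le w_A(p)\le e^{CkD}\,w_0(p).
\label{ratio}
\end{equation}

By (i), $G_w(y)^2\le G_w(2y_3\hat e_3)\le e^{-2|y_3|/\xi}$. Interpolating between this bound and the assumed exponential decay shows that $\sum_yG_w(y)\psi(y)<\infty$ for $\psi(y)=e^{\mu|y_3|+c|y|}$, if $c$ is small. Choose $R_0$ so that the terms with $|y|_\infty=R_0$ add up to at most $1/4$. Choose $D_0>0$ so that $e^{CkD_0}\le2$ for $k\le(2R_0+1)^3$. Suppose for now that $D\le D_0$.

As in the Simon--Lieb argument~\cite{SL}, cut a walk each time it first reaches sup-distance $R_0$ from the previous cut. At each cut, absorb the shortened lengths into the couplings. This produces only factors at most $1$, and leaves a system of the class over which $D$ was maximized. Each piece thus has $w_A\le2w_0$.

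The pieces with displacement $y$ that avoid the pinned layers have total weight $w_0$ at most $G_w(y)$. To see this, delete the bonds to the pinned layers, which raises $Z_\tau(0)/Z(0)$ by (i). Without those bonds, the walks stopped on first reaching a site add up to the correlation with that site. The final pieces, which end on a pinned layer, have total weight $w_0$ at most a magnetization, hence at most $1$. Since $\psi$ is submultiplicative, summing over the number of pieces gives a geometric series with ratio $1/2$:
\begin{equation}
\sum_{v\ \mathrm{pinned}}\ \sum_{p:\,x\to v}w_A(p)\,\psi(v-x)\le C .
\label{legs}
\end{equation}

Next expand $G^A(x,y)$ for a bond $e=xy$. If the walk from $x$ is absorbed by $\bar S_y$, it carries no phase, and by Eq.~(\ref{ratio}) its contribution to $d_e$ is nonpositive. Otherwise it ends at a pinned site $v$, and we expand $\bar S_y$ by a second walk to a pinned site $v'$. (If $y$ is itself pinned, then $v'=y$.) Set $\chi=0$ on the lower pinned layer. Using $w_0\le w_A$ again,
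\[
d_e\le\sum w_A\,\big(1-\cos[\chi(v)-\chi(v')]\big).
\]
The bracket vanishes if both ends are below, and is at most $\varphi^2|v-v'|^2$ if both are above. In the remaining case it is at most $2$, and $|v_3-v_3'|>n$. It is therefore always at most $C(\varphi^2+e^{-\mu n})\psi(v-v')$. Applying Eq.~(\ref{legs}) to each walk, we conclude that
\begin{equation}
D\le D_0\quad\Longrightarrow\quad D\le C(\varphi^2+e^{-\mu n}).
\label{boot}
\end{equation}

If the last bound is not smaller than $D_0$, the lemma follows from the trivial estimate $F\le2JL^2$. Otherwise, switch on $\chi$ gradually by multiplying it by a number between $0$ and $1$. Then $D$ starts at zero and varies continuously, so by Eq.~(\ref{boot}) it never reaches $D_0$. Finally, raising the upper boundary couplings from $0$ to $J$ gives $F\le JL^2D$. $\square$

With $\varphi=0$, the lemma bounds the cost per unit area of a twist across $L_c$ layers by $L_c^{-z+o(1)}$, since the twist can be placed on the longest weak run. This confirms that $\rho_c=0$ for $z>1$.

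\medskip
{\it Coherence of the strong layers ---\/} To use Eq.~(\ref{loop}) we need lower bounds on $G$. In this section $A=0$, the layers are periodic with $L$ even, and all couplings may be multiplied by any $s\in[\frac12,1]$. Number the strong layers consecutively, and let the {\it gap} $t_k$ be the number of vertical bonds between strong layers $k$ and $k+1$. The gaps are independent, with $\mathrm{Prob}(t_k>t)=q^t$.

Put $K'=K/12$, $J'=J/12$, and $\lambda=I_1(J')/I_0(J')$, where $I_k$ are modified Bessel functions. Fix $a=\max\{2,4\ln\lambda/\ln q\}$. We choose $K_0$ so that (iv) holds at coupling $K'$ with $\eta\le1/(8a)$. Let $t(n)=2h+1$ be the smallest odd integer with $\lambda^{t(n)}\le n^{-a}$, so that $q^{t(n)}\le n^{-4}$, and let $r(n)=\lceil n^{2a}\rceil$.

We compare the stack with a periodic system $\mathcal R_n$. It consists of $2n$ layers with coupling $K'$, arranged in a ring. Neighboring layers are joined at every site by a chain of $t(n)$ bonds of strength $J'$. A {\it patch} $P$ is an $r(n)\times r(n)$ square in one layer, and $M_P$ is its average spin. By symmetry, $g=\av{|M_P|^2}$ is the same for all patches.

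\begin{lemma}\label{ring}
Let $n$ be large, and then $L$ large. Any two patches of $\mathcal R_n$ at lateral distance at most $4e^{n^{1/4}}$ satisfy $\av{M_P\bar M_{P'}}\ge g/2$. Within one layer, $G(0,y)\ge n^{-1/2}$ for $|y|_\infty\le e^{n^{1/4}}$.
\end{lemma}

{\it Proof.} Write $\|Y\|^2=\av{|Y|^2}$ and $r=r(n)$. By (i) and (iv), $g\ge cr^{-\eta}\ge cn^{-1/4}$.

First let $P'$ lie directly above $P$, in the next layer. Consider a chain with end spins $S=e^{i\theta}$ and $S'=e^{i\theta'}$, and let $T,T'$ be the spins on its middle bond. With $\lambda_k=I_k(J')/I_0(J')\le\lambda^{|k|}$, Fourier expansion gives the conditional mean
\[
\mathbb E[T\,|\,S,S']=\frac{\sum_k\lambda_k^{h}\lambda_{k-1}^{h+1}e^{ik\theta-i(k-1)\theta'}}{\sum_k\lambda_k^{2h+1}e^{ik(\theta-\theta')}}
=\lambda^hS+\lambda^{h+1}S'+O(\lambda^{3h}).
\]
Hence $T-T'$, conditioned on all the layer spins, has mean $\lambda^h(1-\lambda)(S-S')+O(\lambda^{3h})$. By (iii), the average of $T-T'$ over the patch has norm at most $C/r$. Conditioning cannot increase the norm, so
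\[
\|M_P-M_{P'}\|\le C(\lambda^{-h}/r+\lambda^{2h})\le Cn^{-2}.
\]
Thus $M_P$ is within $C/n$ of $\widetilde M_P$, the average of the $2n$ patches in its column.

Now compare two columns. Take a unit current in the plane from a uniform source on $P$ to a uniform sink on $P'$. The resistance of the square lattice grows logarithmically, so the current can be chosen to have energy at most $Cn^{1/4}$. Use this current, divided by $2n$, as $\epsilon_e$ in every layer. Then (iii) gives $\|\widetilde M_P-\widetilde M_{P'}\|^2\le Cn^{-3/4}$.

Altogether $\|M_P-M_{P'}\|^2\le Cn^{-3/4}\le g$ for large $n$, which is the first claim. For the second, displace $P$ within its layer by $\lceil2e^{n^{1/4}}\rceil$ in both directions. By (ii), $G(0,y)$ is nonincreasing in $|y_1|$ and $|y_2|$ up to $L/2$. For the stated $y$ it is therefore at least $\av{M_P\bar M_{P'}}\ge g/2\ge n^{-1/2}$. $\square$

Call $n$ consecutive strong layers a {\it regular run} if all the gaps between them are at most $t(n)$. Folding $\mathcal R_n$ in half and contracting the surplus bonds of its chains maps it onto such a run, and covers each bond at most twice. Because $6K'\le sK$ and $6J'\le sJ$, three rings can be mapped into the stack at once without exceeding its couplings.

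A single long ring gives only a weak bound on $G$. The next lemma shows that it can nevertheless lock two much shorter rings together with almost no loss. The proof adapts the estimator method of Abbe {\it et al.}~\cite{Abbe} and of Garban and Spencer~\cite{GS}.

\begin{lemma}\label{lock}
Let $o$ and $x$ lie in strong layers of a regular run of length $N$, at lateral distance at most $e^{N^{1/4}}$. Suppose that their layers also belong to regular runs of lengths $n_o$ and $n_x$, and that $e^{n^{1/4}}\ge r(N)$ for $n=n_o,n_x$. If $N$ is large, and then $L$ large,
\begin{equation}
G(o,x)\ge\tfrac12(n_on_x)^{-1/2}.
\end{equation}
\end{lemma}

{\it Proof.} Sample the rings $\mathcal R_{n_o}$, $\mathcal R_N$ and $\mathcal R_{n_x}$ independently, with spins $S^{(1)}$, $S^{(2)}$ and $S^{(3)}$. Take patches $P\ni o$ and $P'\ni x$ of side $r(N)$, and choose a copy of each in the rings concerned. Reveal the relative phases
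\[
\omega_y=\bar S^{(1)}_yS^{(2)}_y\quad(y\in P),\qquad
\omega'_y=\bar S^{(2)}_yS^{(3)}_y\quad(y\in P').
\]
Given these phases, the spins form an XY model in a gauge field, on the graph obtained by gluing the rings along $P$ and $P'$. The stack arises from that graph by merging further sites and raising couplings. By Lemma~\ref{ineq}(a) and (i),
\[
\big|\mathbb E[S^{(1)}_o\bar S^{(3)}_x\,|\,\omega,\omega']\big|\le G(o,x).
\]
Let $Y$ and $Y'$ be the averages of $\omega$ and $\omega'$ over their patches. It follows that
\[
\big|\mathbb E[S^{(1)}_o\bar S^{(3)}_xYY']\big|\le G(o,x)\,\|Y\|\,\|Y'\| .
\]
The left side is the average of $G^{(1)}(o,y)\,G^{(2)}(y,y')\,G^{(3)}(y',x)$ over $y\in P$ and $y'\in P'$. By Lemma~\ref{ring} it is at least $(n_on_x)^{-1/2}g/2$, where $g$ refers to $\mathcal R_N$. On the right, $\|Y\|^2$ is the average of $G^{(1)}G^{(2)}$ over pairs of sites in $P$, so $\|Y\|^2\le g$. Likewise $\|Y'\|^2\le g$, and $g$ cancels. $\square$

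\medskip
{\it Results ---\/} We now prove Theorem 1 by matching upper and lower bounds.

{\it Upper bounds.} For either direction of the field, place a square vortex lattice of spacing $w=(2\pi/b)^{1/2}$ in the plane normal to it, with the vortices off the bonds. Its periodic velocity field has curl $b-2\pi\sum\delta$ and is bounded by $C$ divided by the distance to the nearest vortex. The integrals of this field along the bonds are gauge equivalent to $A$ modulo $2\pi$. Lemma~\ref{ineq}(b) then bounds the cost by $C\ln w$ per unit length of each vortex, so
\begin{equation}
f_\parallel(b),\ f_\perp(b)\le Cb\ln(1/b).
\label{up1}
\end{equation}

For a second bound on $f_\parallel$, use free boundaries and divide the layers into windows of $n+1$. Call the lowest $n$ layers of a window a barrier if they are all weak. Let $m_j$ be the height of the layer just above the $j$th barrier. The spacings $\Lambda_j=m_{j+1}-m_j$ are independent, with mean $\ell=(n+1)q^{-n}$ and third moment at most $C\ell^3$.

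Shift $\theta_x$ by $bm_jx_1$ in the layers $m_j\le x_3<m_{j+1}$, with the sign that removes $bm_j$ from the in-plane phases. This turns $A$ into $A'+A''$. Here $A'=b(x_3-m_j)$ on the $\hat e_1$ bonds, and $A''$ equals $\pm b\Lambda_{j-1}x_1$ on the vertical bonds just below $m_j$.

By Lemma~\ref{ineq}(b), $F(A')\le CL^2\sum_jb^2\Lambda_j^3$. To bound $F(A'')$, pin all layers outside the barriers, which can only increase it. The barriers then decouple, and Lemma~\ref{barrier} gives $F(A'')\le CL^2\sum_j(b^2\Lambda_j^2+e^{-\mu n})$. Combining the two by Lemma~\ref{ineq}(b) and using the law of large numbers,
\begin{equation}
f_\parallel(b)\le C\big(b^2\ell^2+e^{-\mu n}/\ell\big).
\label{up2}
\end{equation}
Since $e^{-\mu n}=\ell^{-\mu\xi z+o(1)}$, we choose $n$ so that $\ell$ is of order $b^{-2/(3+z)}$, and let $\mu\uparrow1/\xi$. Together with Eq.~(\ref{up1}), this gives $f_\parallel\le b^{\gamma-o(1)}$.

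{\it Lower bound for a parallel field.} Use periodic layers, so that the deficits are invariant under lateral translations. Multiplying all couplings by $s$, we have
\begin{equation}
F=\int_0^1ds\sum_eJ_e\,d_e(s),\qquad d_e(s)\ge0 .
\label{int}
\end{equation}

Fix $\mu'>1/\xi$. There are a distance $j_0$, a finite box and an $s_0\in[\frac12,1)$ such that the weak material in that box, with couplings multiplied by $s_0$, has $G(0,j_0\hat e_3)\ge e^{-\mu'j_0}$. Chaining this estimate by (i), we obtain in the stack, away from its top and bottom,
\begin{equation}
G(x,x\pm j\hat e_3)\ge ce^{-\mu'j}\qquad\text{for all }s\in[s_0,1].
\label{vert}
\end{equation}
Fix also $\kappa\in(0,1]$ with $\kappa\mu'<\ln(1/q)$. These choices allow $1/\kappa$ to be arbitrarily close to $z_*=\max\{1,z\}$.

Divide the stack into blocks of $N=\lceil b^{-2/(3+z_*)}\rceil$ strong layers, and put $n_*=\lceil(\ln N)^5\rceil$. Let $n_k^+$ be the smallest $n\ge n_*$ for which the $n$ strong layers from $k$ upward form a regular run. Define $n_k^-$ in the same way downward. Then $\mathrm{Prob}(n_k^\pm>n)\le n^{-3}$ for $n\ge n_*$. To each block assign the resistance
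\begin{equation}
R=\sum_kt_k\,e^{\mu't_k}\,(n_k^-n_{k+1}^+)^{1/2},
\end{equation}
summed over its gaps. The variables $n_k^-$, $t_k$ and $n_{k+1}^+$ are independent. Since $\kappa\le1$ and $qe^{\kappa\mu'}<1$, the disorder average of $R^\kappa$ is at most $CNn_*$.

Call a block {\it good} if the following conditions hold.
\begin{enumerate}
\item It is a regular run, and all its $n_k^\pm$ are at most $N$.
\item At least half of the strong layers in its lowest third, and half of those in its highest third, have $n_k^+=n_*$.
\item $R\le(Nn_*^2)^{1/\kappa}$.
\end{enumerate}
By a union bound and Markov's inequality, a block is good with probability tending to $1$ as $b\to0$. By the ergodic theorem there are then at least $c/N$ good blocks per layer. We discard those near the top and bottom of the cube.

Fix a good block and $s\in[s_0,1]$. Let $\mathcal D$ be the sum of the deficits of one $\hat e_1$ bond in each of its strong layers, and of all the bonds in one vertical column through it. By condition 2 we can pick a strong layer in the lowest third and another in the highest third, both with $n_k^+=n_*$ and with $\hat e_1$ deficit at most $C\mathcal D/N$. Their separation $H$ lies between $cN$ and $Nt(N)$, so $bH\to0$.

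Let $\Gamma$ be a rectangle in the $x_1x_3$ plane, with its horizontal sides in these two layers and with width $X=\lceil\pi/(2bH)\rceil\le C/(bN)$. Its flux has magnitude between $\pi/2$ and $\pi$, so $|1-e^{i\Phi}|\ge\sqrt2$. Take $o$ to be a corner of $\Gamma$.

For small $b$ we have $X\le e^{N^{1/4}}$ and $r(N)\le e^{n_*^{1/4}}$, so Lemma~\ref{lock} applies. On the horizontal sides it gives $G(o,x)\ge1/(2n_*)$. For a vertical bond $xy$ in the $k$th gap, connect its lower end to strong layer $k$ and its upper end to strong layer $k+1$ by Eq.~(\ref{vert}). Lemma~\ref{lock} and (i) then give
\[
G(o,x)\,G(o,y)\ge c\,n_*^{-1}(n_k^-n_{k+1}^+)^{-1/2}e^{-\mu't_k}.
\]
Insert these bounds in Eq.~(\ref{loop}), and apply the Cauchy--Schwarz inequality on the vertical sides:
\begin{equation}
1\le Cn_*\Big[X(\mathcal D/N)^{1/2}+(R\,\mathcal D)^{1/2}\Big].
\end{equation}
Hence $\mathcal D\ge cn_*^{-2}\min\{b^2N^3,1/R\}$. Summing over the good blocks in Eq.~(\ref{int}), and integrating over $s\in[s_0,1]$, we arrive at
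\begin{equation}
f_\parallel(b)\ge(\ln N)^{-C}\min\big\{b^2N^2,\;N^{-1-1/\kappa}\big\}.
\end{equation}
As $1/\kappa\to z_*$, both terms tend in exponent to $b^{2(1+z_*)/(3+z_*)}=b^\gamma$. This proves the first limit in Theorem 1.

{\it Lower bound for a perpendicular field.} Keep the same good blocks. Their strong layers with $n_k^+=n_*$ have a density bounded away from zero. In such a layer take a square loop of side $X=\lceil(\pi/2b)^{1/2}\rceil$ that avoids the seam of the torus. Again $|1-e^{i\Phi}|\ge\sqrt2$ and $G(o,x)\ge1/(2n_*)$, so Eq.~(\ref{loop}) gives $\sum_{e\in\Gamma}d_e\ge c/(n_*^2X)$. Each bond belongs to at most $2X$ such loops. Averaging over their positions shows that the mean deficit in the layer is at least $c/(n_*X)^2$. Thus $f_\perp\ge cb/n_*^2$, which together with Eq.~(\ref{up1}) completes the proof. $\square$

\medskip
{\it Experimental probes ---\/} In a cold gas in a disordered one-dimensional lattice, $b$ is proportional to the rotation rate. In a superconducting multilayer it is proportional to the magnetic induction. The flux corresponds to $b/2\pi$ vortex lines per unit area, so for $z>1$ the theorem gives a free energy per unit length of parallel vortex
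\begin{equation}
2\pi f_\parallel(b)/b=b^{(z-1)/(z+3)+o(1)}\longrightarrow0 .
\end{equation}
The anisotropy ratio $f_\parallel/f_\perp$ vanishes with the same exponent, whereas it is $b^{o(1)}$ for $z\le1$. Comparing the responses to the two field directions, through the angular momentum of a gas or the magnetization of a multilayer, would therefore measure $z$ on a single large sample. The lengths in the proof suggest that the sample should be thicker than $b^{-2/(3+z)}$ layers and wider than $b^{-(1+z)/(3+z)}$ sites. Our model treats the field as uniform, so in a superconductor it applies only while screening is negligible on these scales.

\medskip
{\it Conclusions ---\/} We have determined the weak-field exponents of a randomly layered superfluid on both sides of its sliding transition, and at the transition itself. The loss of c-axis stiffness is accompanied by a power-law diamagnetism with a continuously varying exponent between $1$ and $2$. The theorem covers every concentration of weak layers and every weak material with a finite correlation length. It requires the strong layers to lie deep in their Kosterlitz--Thouless phase, and so does not reach the smeared transition at which in-plane superfluidity disappears. It also leaves amplitudes and logarithmic factors undetermined. In particular, it does not settle whether the vortex line tension vanishes at $z=1$.

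\end{document}
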